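\documentclass[11pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{\sc A Koecher--Vinberg theorem for JBW-algebras and von Neumann algebras}
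\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
\noindent
We prove that a self-dual cone with a weak unit in a real Hilbert space is homogeneous under its Banach--Lie group of automorphisms if and only if it is the natural cone of a $\sigma$-finite JBW-algebra. In finite dimensions this is the Koecher--Vinberg theorem. We assume neither an interior point nor a trace, so algebras of types II and III are included. Thus Connes' axiom of facial homogeneity is equivalent to homogeneity in the Lie-theoretic sense. Transitivity of the abstract automorphism group is not enough: every self-dual cone embeds in one whose automorphisms act transitively on the nonzero vectors. We also characterize natural cones by a single transitivity axiom, from which self-duality follows. As an application, we identify the standard forms of real and complex W*-algebras as the matrix-ordered Hilbert spaces with homogeneous self-dual cones.
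\end{abstract}

\section{Introduction}
The theorem of Koecher \cite{Koe57} and Vinberg \cite{Vin60} is the model for the order-theoretic characterizations of operator algebras. It states that a self-dual cone in Euclidean space, whose automorphism group is transitive on its interior, is the cone of squares of a Euclidean Jordan algebra. Chu \cite{Chu17} extended it to cones with nonempty interior in Hilbert spaces, but the algebras obtained there have finite rank \cite{LRW25}. The self-dual cone $L^2(M)_+$ of an infinite-dimensional von Neumann algebra $M$ has no interior points. We prove the following Koecher--Vinberg theorem, which covers these cones. The terminology is explained directly below.

\begin{theorem}\label{MAIN}
Let $H_+$ be a self-dual cone with a weak unit in a real Hilbert space $H$. Then $H_+$ is the natural cone of a $\sigma$-finite JBW-algebra if and only if it is homogeneous.
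\end{theorem}

A vector $\xi\in H_+$ is a \emph{weak unit} if $\ip{\xi}{x}>0$ for all nonzero $x\in H_+$. Weak units exist whenever $H$ is separable, and in finite dimensions they are the interior points. The \emph{part} of $\xi$ is the set of those $\eta$ with $\lambda^{-1}\xi\le\eta\le\lambda\xi$ for some $\lambda\ge1$. It is the open cone of the order unit space
\[
H_\xi:=\{\eta\in H: -\lambda\xi\le\eta\le\lambda\xi\text{ for some }\lambda>0\}.
\]
Let $\Aut(H_+)$ be the group of bounded invertible operators mapping $H_+$ onto itself. Its Lie algebra $\fg$ consists of the \emph{derivations}, i.e.\ the bounded operators $\delta$ with $e^{r\delta}\in\Aut(H_+)$ for all $r\in\R$. We call $H_+$ \emph{homogeneous} if
\begin{equation}\label{hom}
H_\xi\subset\fg\xi\qquad\text{for every weak unit }\xi.
\end{equation}
In other words, the group can move $\xi$ in every direction tangent to its part. In finite dimensions \eqref{hom} is equivalent to transitivity on the interior, so Theorem \ref{MAIN} contains the classical theorem.

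In his characterization of $\sigma$-finite von Neumann algebras, Connes \cite{Con74} used a different axiom. For a face $F$ of $H_+$, let $P_F$ be the orthogonal projection onto its closed span and let $F^\perp$ be the orthogonal face. The cone is \emph{facially homogeneous} if
\begin{equation}\label{fachom}
P_F-P_{F^\perp}\in\fg\qquad\text{for every face }F.
\end{equation}
This axiom postulates the Peirce decomposition at each face. By work of Bellissard--Iochum \cite{BI78}, Haagerup--Hanche-Olsen \cite{HHO84} and Iochum \cite{Ioc84}, it characterizes the natural cones of JBW-algebras, and we shall use this result. Bellissard, Iochum and Lima \cite{BIL78} proved that \eqref{hom} and \eqref{fachom} are equivalent in finite dimensions. The content of Theorem \ref{MAIN} is that they are equivalent in all dimensions, which to our knowledge is new. In particular, \eqref{hom} may replace \eqref{fachom} in Connes' theorem.

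The Lie algebra cannot simply be dropped from the hypothesis. In Example \ref{wild} we construct a separable self-dual cone in which every nonzero orbit is dense, and a nonseparable one with a single nonzero orbit. Neither is facially homogeneous. However, plain transitivity does suffice if the automorphisms are positive definite, and then even self-duality need not be assumed.

\begin{theorem}\label{MAIN2}
Let $H_+$ be a closed convex cone with dense span in a real Hilbert space $H$. Then $H_+$ is the natural cone of a $\sigma$-finite JBW-algebra if and only if it has a dense part $C$ such that for all $a,b\in C$ there is a positive definite $T\in\Aut(H_+)$ with $Ta=b$.
\end{theorem}

In finite dimensions a characterization of this kind is due to Truong and Tun\c{c}el \cite{TT04}.

Roelands and Tiersma \cite{RT25} recently characterized JB-algebras by the existence of a gauge-reversing bijection of the open cone. Tiersma \cite{Tie26} deduced a characterization of real and complex C*-algebras among operator systems, by showing that Jordan structures on the matrix spaces force an associative product. In those results a nonlinear inversion map is part of the hypothesis, whereas \eqref{hom} involves only linear symmetries. Combining Theorem \ref{MAIN} with Tiersma's passage from Jordan to associative structure, we obtain the following.

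\begin{theorem}\label{MAIN3}
Let $H$ be a real (resp.\ complex) matrix-ordered Hilbert space with self-dual cones $M_n(H)_+$, and suppose that $H_+$ has a weak unit. Then $H$ is a standard form of a real (resp.\ complex) $\sigma$-finite W*-algebra if and only if $M_n(H)_+$ is homogeneous for every $n\ge1$.
\end{theorem}

For complex W*-algebras, a characterization of the matrix-ordered standard forms by conditions on faces was given by Schmitt and Wittstock \cite{SW82}.

Let us outline the proof of Theorem \ref{MAIN}. The classical argument starts from an interior point fixed by the orthogonal automorphisms, which becomes the unit of the algebra. Such a vector corresponds to a finite trace, so in general there is none. We look instead for \emph{sign derivations}: given orthogonal $x,y\in H_+$, we want a self-adjoint derivation $s$ with $sx=x$ and $sy=-y$. In Section \ref{SecSign} we show that uniformly bounded sign derivations imply \eqref{fachom}. We also show that they exist as soon as derivations distinguish orthogonal unit vectors by some fixed amount, however small. For this we minimize lengths along orbits, in the spirit of Kempf and Ness \cite{KN79}, and extract $s$ from the logarithm of a near-minimizer. Since \eqref{hom} contains no uniform bound, one has to be created. In Section \ref{SecHom} we split the cone into summands generated by a trace vector and a summand without trace vectors. On the former we build a functional calculus, and on the latter the bound comes from a gliding hump argument.

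\section{Preliminaries}
Operators are bounded, and weak limits of operators refer to the weak operator topology.

\subsection{Self-dual cones}
Let $H_+$ be \emph{self-dual}, i.e.\ $H_+=\{x\in H:\ip{x}{y}\ge0\text{ for all }y\in H_+\}$. By Moreau's decomposition, each $\zeta\in H$ is uniquely of the form $\zeta=\zeta_+-\zeta_-$ with $\zeta_\pm\in H_+$ orthogonal. The maps $\zeta\mapsto\zeta_\pm$ are continuous. We put $|\zeta|:=\zeta_++\zeta_-$, a vector with the same norm as $\zeta$. If $0\le x\le y$, then $\nm x\le\nm y$.

A \emph{face} is a convex subcone $F$ such that $0\le x\le y\in F$ implies $x\in F$. For $S\subset H_+$ the set $S^\perp:=\{x\in H_+:\ip xy=0\text{ for all }y\in S\}$ is a closed face. If $\xi$ is a weak unit, then so is $x+\varepsilon\xi$ for all $x\in H_+$ and $\varepsilon>0$. Hence weak units are dense in $H_+$ if they exist. In that case every orthogonal family of unit vectors in $H_+$ is countable, by Bessel's inequality. Summing a maximal such family in $x^\perp$ with summable positive weights, we find for each $x\in H_+$ a vector $z\in x^\perp$ such that $x+z$ is a weak unit.

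\begin{lemma}\label{near}
Let $a,b\in H_+$ and $v:=a-(a-b)_+=b-(a-b)_-$. Then $\nm v^2\le\ip ab$.
\end{lemma}
\begin{proof}
Put $x=(a-b)_+$ and $y=(a-b)_-$. Then $\ip vx=\ip bx\ge0$ and $\ip vy=\ip ay\ge0$. Hence $\ip ab=\ip{x+v}{y+v}\ge\nm v^2$.
\end{proof}

\begin{lemma}\label{PF}
Let $H_+$ be any convex cone whose elements have nonnegative inner products, and let $\xi\in H_+$ be such that $H_\xi$ is dense in $H$. If $T$ is positive definite, $TH_+\subset H_+$ and $T\xi\le\lambda\xi$ with $\lambda>0$, then $T\le\lambda$ as an operator.
\end{lemma}
\begin{proof}
For $0\le z\le\xi$ we have $0\le(T/\lambda)^nz\le\xi$, so this sequence is bounded in norm. Hence $z$ lies in the spectral subspace of $T$ for $[0,\lambda]$. These $z$ span a dense subspace.
\end{proof}

\subsection{Derivations}
Let $H_+$ be self-dual. By \cite[Sect.\ 5]{Con74} or \cite{EHO79}, an operator $\delta$ is a derivation if and only if
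\begin{equation}\label{crit}
\ip{\delta x}{y}=0\qquad\text{for all orthogonal }x,y\in H_+.
\end{equation}
Thus $\fg$ is a weakly closed Lie algebra which contains $1$ and is closed under adjoints. We write $\fg=\fk\oplus\fp$, where $\fk$ consists of the skew-adjoint and $\fp$ of the self-adjoint derivations. Closed balls of $\fp$ are weakly compact. The next lemma is a quantitative form of \eqref{crit}.

\begin{lemma}\label{sqrt}
For $\delta\in\fg$ and $x,z\in H_+$ one has $|\ip{\delta x}{z}|\le3\nm\delta\,(\nm x\,\nm z\,\ip xz)^{1/2}$.
\end{lemma}
\begin{proof}
Assume $\nm\delta=\nm x=\nm z=1$, and by \eqref{crit} that $\ip xz>0$. The function $f(r)=\ip{e^{r\delta}x}{z}$ is nonnegative and $|f''|\le e$ on $[-1,1]$. So $0\le f(0)+rf'(0)+\frac e2r^2$ on this interval. Take $r=\pm f(0)^{1/2}$.
\end{proof}

For self-adjoint $s$, the operator $\ad s=[s,\cdot\,]$ has real spectrum. By Runge's theorem, $\psi(\ad s)$ is therefore a norm limit of polynomials in $\ad s$ whenever $\psi$ is holomorphic near $\R$ and real on $\R$. The polynomials can be taken real, and even if $\psi$ is even. The following lemma goes back to Mostow \cite{Mos55}.

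\begin{lemma}\label{Mostow}
If $s,t\in\fp$, then $\log(e^se^te^s)\in\fp$. Consequently, $\log(g^*g)\in\fp$ whenever $g$ is a product of elements of $\exp\fp$.
\end{lemma}
\begin{proof}
Let $X(r)=\log(e^{rs}e^te^{rs})$. The equation $(e^X)'=se^X+e^Xs$ and the formula for the differential of $\exp$ give $X'=\psi(\ad X)s$ with $\psi(z)=z\coth(z/2)$. The right hand side is a smooth vector field on the space of self-adjoint operators. It maps $\fp$ into $\fp$, because $\psi$ is even. Since $X(0)\in\fp$, the integral curve stays in $\fp$. The last assertion follows by induction.
\end{proof}

\subsection{Natural cones}
A \emph{JBW-algebra} is a JB-algebra which is a dual Banach space. It is \emph{$\sigma$-finite} if it has a faithful normal positive functional $\varphi$. A \emph{self-polar form} for $\varphi$ is an inner product on the algebra $J$ with $\ip{1}{\cdot}=\varphi$ such that $a\mapsto\ip a\cdot$ maps the order interval $[0,1]$ onto the order interval $[0,\varphi]$. It exists \cite{HHO84} and is unique \cite{Wor74}. The closure of $J_+$ in the Hilbert space completion of $J$ is the \emph{natural cone}. For the self-adjoint part of a von Neumann algebra $M$ it is $L^2(M)_+$. The results of \cite{HHO84} and \cite{Ioc84} combine to the following statement.

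\begin{theorem}[Iochum, Haagerup--Hanche-Olsen]\label{Ioc}
The natural cone of a $\sigma$-finite JBW-algebra is self-dual and facially homogeneous, and $1$ is a weak unit. Conversely, let $H_+$ be a facially homogeneous self-dual cone with weak unit $\xi$. Then $H_\xi$ is a JBW-algebra with identity $\xi$ and cone of squares $H_\xi\cap H_+$, the inner product of $H$ is the self-polar form for $\ip\xi\cdot$, and $H_+$ is the natural cone.
\end{theorem}

The next lemma is a version of Sakai's linear Radon--Nikodym theorem, with the usual proof.

\begin{lemma}\label{RN}
Let $H_+$ be self-dual and facially homogeneous. If $-\xi\le\eta\le\xi$, then $\eta=s\xi$ for some $s\in\fp$ with $\nm s\le1$.
\end{lemma}
\begin{proof}
Given $\zeta\in H$, let $F$ be the face generated by $\zeta_+$ and let $s=P_F-P_{F^\perp}$. Then $\ip\eta\zeta\le\ip{\xi}{|\zeta|}=\ip{s\xi}{\zeta}$. So $\eta$ cannot be separated from the weakly compact convex set $\{s\xi:s\in\fp,\ \nm s\le1\}$.
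\end{proof}

\section{Sign derivations}\label{SecSign}
In this section $H_+$ is an arbitrary self-dual cone.

\begin{definition}
We say that $H_+$ \emph{has bounded sign derivations} if there is a constant $c$ such that for each $\zeta\in H$ some $s\in\fp$ with $\nm s\le c$ satisfies $s\zeta_+=\zeta_+$ and $s\zeta_-=-\zeta_-$.

We say that $\fg$ \emph{separates uniformly} if there is $\kappa\in(0,1]$ such that for all orthogonal unit vectors $x,y\in H_+$ some $s\in\fp$ with $\nm s\le1$ satisfies $\ip{sy}{y}-\ip{sx}{x}\ge\kappa$.
\end{definition}

\begin{theorem}\label{EQ}
For a self-dual cone $H_+$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\fg$ separates uniformly;
\item[(2)] $H_+$ has bounded sign derivations;
\item[(3)] $H_+$ is facially homogeneous.
\end{enumerate}
\end{theorem}

If (3) holds, then the derivations $P_F-P_{F^\perp}$ give (2) with $c=1$, and (1). We prove the two remaining implications in turn.

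\subsection{From uniform separation to sign derivations}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Put $\varepsilon=\kappa/16$.

\textbf{Step 1.} If $a,b\in H_+$ are nonzero and $\ip ab\le\varepsilon^2\nm a\nm b$, then there is $s\in\fp$ with
\[
\nm s\le\kappa/8\quad\text{and}\quad\nm{e^sa}\,\nm{e^{-s}b}\le e^{-\kappa^2/32}\nm a\nm b.
\]
Assume $\nm a=\nm b=1$. By Lemma \ref{near}, normalizing $(a-b)_\pm$ gives orthogonal unit vectors in $H_+$ within distance $2\varepsilon$ of $a$ and $b$, respectively. So there is $s_0\in\fp$ with $\nm{s_0}\le1$ and $\ip{s_0b}{b}-\ip{s_0a}{a}\ge\kappa-8\varepsilon=\kappa/2$. The second derivative of $r\mapsto\log\nm{e^{rs_0}a}$ is twice the variance of $s_0$ in a vector state, so it is at most $2$. The same holds for $r\mapsto\log\nm{e^{-rs_0}b}$. For $r\ge0$ we get
\[
\log\bigl(\nm{e^{rs_0}a}\,\nm{e^{-rs_0}b}\bigr)\le-r\kappa/2+2r^2.
\]
Take $s=rs_0$ with $r=\kappa/8$.

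\textbf{Step 2.} We iterate Step 1. Let $\zeta$ be a unit vector, put $x=\zeta_+$ and $y=\zeta_-$, and for $t>0$ consider
\[
a=e^{-t}x+e^ty,\qquad b=e^tx+e^{-t}y.
\]
Then $\ip ab=1$, and the norms of $a$ and $b$ lie in $[e^{-t},e^t]$. As long as the product of the two norms is at least $\varepsilon^{-2}$, we replace the pair by its image under $(e^s,e^{-s})$ with $s$ as in Step 1. The inner product remains $1$, so the product of the norms remains at least $1$. Hence the process stops after at most $64t/\kappa^2$ steps. It produces a product $g$ of elements of $\exp\fp$ with
\[
\nm{g^{\pm1}}\le e^{8t/\kappa}\quad\text{and}\quad\nm{ga}\,\nm{(g^*)^{-1}b}\le\varepsilon^{-2}.
\]
Divide $g$ by the scalar $\nm{ga}$, whose logarithm has modulus at most $9t/\kappa$. Then
\begin{equation}\label{KN}
\nm{ga}=1,\qquad\nm{(g^*)^{-1}b}\le\varepsilon^{-2},\qquad\nm{g^{\pm1}}\le e^{17t/\kappa}.
\end{equation}

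\textbf{Step 3.} By Lemma \ref{Mostow}, $S:=\log(g^*g)$ belongs to $\fp$, and $\nm S\le34t/\kappa$. Since $0\le x\le e^ta$ and $0\le x\le e^{-t}b$, it follows from \eqref{KN} that
\[
\ip{e^Sx}{x}=\nm{gx}^2\le e^{2t},\qquad\ip{e^{-S}x}{x}=\nm{(g^*)^{-1}x}^2\le\varepsilon^{-4}e^{-2t}.
\]
Thus $\ip{\cosh(S-2t)x}{x}\le\varepsilon^{-4}$, whence $\nm{(S-2t)x}^2\le2\varepsilon^{-4}$. In the same way $\nm{(S+2t)y}^2\le2\varepsilon^{-4}$. These bounds do not depend on $t$. So a weak cluster point $s$ of $S/2t$ as $t\to\infty$ satisfies $sx=x$, $sy=-y$ and $\nm s\le17/\kappa$.
\end{proof}

\subsection{From sign derivations to facial homogeneity}
We first show that sign derivations force a spectral gap.

\begin{lemma}\label{gap}
Suppose that $H_+$ has bounded sign derivations. Let $F$ be a face and let $s\in\fp$ be the identity on $F$. Let $Q\ne0$ be an orthogonal projection with $QH_+\subset H_+$ which commutes with $s$, and let $m$ be the minimum of the spectrum of $s|_{QH}$. If $\zeta$ lies in the spectral subspace of $s|_{QH}$ for $(-\infty,\frac{1+m}2)$, then $\zeta_\pm\in F^\perp$.
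\end{lemma}
\begin{proof}
Let $t\in\fp$, $x\in F$, $z\in H_+$ and $r\ge0$. The vector $z_r=e^{-rs}Qz\in H_+$ satisfies $\nm{z_r}\le e^{-rm}\nm z$ and $\ip x{z_r}\le e^{-r}\nm x\nm z$. By Lemma \ref{sqrt},
\[
|\ip{e^{-rs}Qtx}{z}|=|\ip{tx}{z_r}|\le3\nm t\nm x\nm z\,e^{-r(1+m)/2}.
\]
So $e^{r(1+m)/2}e^{-rs}Qtx$ is bounded for $r\ge0$, and $Qtx$ lies in the spectral subspace of $s$ for $[\frac{1+m}2,\infty)$. Hence $\ip{tx}{\zeta}=0$. Now choose $t$ with $t\zeta=|\zeta|$. Then $\ip x{|\zeta|}=0$ for all $x\in F$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $F$ be a face and put $E=F^{\perp\perp}$, so that $E^\perp=F^\perp$ and $E^{\perp\perp}=E$.

\textbf{Step 1.} $P_E-P_{E^\perp}\in\fp$ and $P_EH_+\subset H_+$.

If $s\in\fp$ satisfies $sx=\lambda x$ and $0\le z\le x$, then $0\le e^{r(s-\lambda)}z\le x$ for all $r\in\R$, and so $sz=\lambda z$. For $(x,y)$ in the directed set $E\times E^\perp$, choose a sign derivation for $x-y$ of norm at most $c$. A weak cluster point $s\in\fp$ of this net equals $1$ on $E$ and $-1$ on $E^\perp$.

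Suppose that the minimum $m$ of the spectrum of $s$ is negative. The spectral subspace for $(-\infty,\frac{1+m}2)$ is then nonzero. By Lemma \ref{gap} with $Q=1$ it lies in the span of $E^\perp$, where $s=-1$. So $m=-1$, and the negative part of $s$ is $P_{E^\perp}$. This last statement also holds if $m\ge0$, since then $E^\perp=\{0\}$. Applying the same argument to $-s$ and $E^\perp$, we find $s=P_E-P_{E^\perp}$. Finally, $P_E=\lim_{r\to\infty}e^{r(s-1)}$ preserves $H_+$.

\textbf{Step 2.} If $s\in\fp$ has norm at most $1$ and is the identity on $F$, then it is the identity on $P_EH$.

The self-adjoint automorphisms $e^{rs}$ preserve $F$, hence $F^\perp$, hence $E$. So $s$ commutes with $P_E$. If the minimum of the spectrum of $s$ on $P_EH$ were less than $1$, then Lemma \ref{gap} with $Q=P_E$ would give a nonzero vector of $P_EH$ in the span of $F^\perp$. This is impossible, so $s=1$ on $P_EH$.

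\textbf{Step 3.} $F$ is dense in $E$.

By the Hahn--Banach theorem it suffices to show that a vector $\zeta\in P_EH$ with $\ip\zeta x\le0$ for all $x\in F$ belongs to $-H_+$. Let $S\subset F$ be finite, let $x$ be the sum of its elements, and let $\varepsilon>0$. We claim that $\zeta$ lies in the closure of the convex set
\[
W=\{w-w':w,w'\in H_+,\ \ip wx\le\varepsilon\}.
\]
Otherwise there is $\eta\in H$ with $\ip\eta\zeta>0$ and $\ip\eta\cdot\le1$ on $W$. By self-duality, the latter condition gives $0\le\eta\le x/\varepsilon$. So $\eta\in F$, contrary to the assumption on $\zeta$.

Choose $w\in H_+$ with $\ip wx\le\varepsilon$ and $\dist(\zeta-w,-H_+)\le\varepsilon$. Let $G=\{(w-x)_+\}^\perp$. Since $G=G^{\perp\perp}$, Step 1 shows that $s_G:=P_G-P_{G^\perp}\in\fp$ and that $P_G$ preserves $H_+$. The face $G$ contains $(w-x)_-$, so Lemma \ref{near} gives $\nm{P_Gw}\le\sqrt\varepsilon$ and $\nm{x-P_Gx}\le\sqrt\varepsilon$. In particular,
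\begin{equation}\label{dist}
\dist(P_G\zeta,-H_+)\le\varepsilon+\sqrt\varepsilon.
\end{equation}
For $z\in S$ and $r\ge0$ we have
\[
e^r\nm{z-P_Gz}\le\nm{e^{r(1-s_G)}z}\le\nm{e^{r(1-s_G)}x}\le\nm x+e^{2r}\sqrt\varepsilon.
\]
Hence $P_Gz\to z$ as $\varepsilon\to0$, for fixed $S$. Letting $S$ increase and taking $\varepsilon$ small enough in terms of $S$, we obtain a net of faces $G$ along which $P_Gz\to z$ for all $z\in F$ and the right hand side of \eqref{dist} tends to $0$. By Step 2, every weak cluster point of the $s_G$ fixes $\zeta$. Since $\ip{s_G\zeta}{\zeta}\le\nm{P_G\zeta}^2$, it follows that $P_G\zeta\to\zeta$. Now \eqref{dist} yields $\zeta\in-H_+$.

By Steps 1 and 3 we have $P_F-P_{F^\perp}=P_E-P_{E^\perp}\in\fp$.
\end{proof}

\section{Homogeneous cones}\label{SecHom}
In this section $H_+$ is a homogeneous self-dual cone with a weak unit. A \emph{trace vector} is a nonzero $\xi_0\in H_+$ with $\fk\xi_0=0$. It is called \emph{cyclic} if it lies in no proper closed $\fg$-invariant subspace.

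\subsection{Direct summands}

\begin{lemma}\label{summand}
Let $Q$ be the orthogonal projection onto a closed $\fg$-invariant subspace. Then $H_+=QH_+\oplus(1-Q)H_+$. The cone $QH_+$ is self-dual in $QH$, has a weak unit and is homogeneous, and its derivations are the restrictions of the elements of $\fg$.
\end{lemma}
\begin{proof}
Since $\fg$ is closed under adjoints, $Q$ commutes with $\fg$. Let $x_0$ be a weak unit and put $x_{n+1}=|Qx_n|$. For $0<\varepsilon<1$ the vector $\xi=\sum_{n\ge0}\varepsilon^nx_n$ is a weak unit with $\pm Q\xi\le\xi/\varepsilon$. So $\delta\xi=Q\xi$ for some $\delta\in\fg$. Applying $Q$ and $1-Q$ gives $\delta Q\xi=Q\xi$ and $\delta(1-Q)\xi=0$. Therefore
\[
e^rQ\xi+(1-Q)\xi=e^{r\delta}\xi\in H_+\qquad(r\in\R).
\]
Letting $r\to\pm\infty$, we see that $Q\xi$ and $(1-Q)\xi$ lie in $H_+$. Now let $\varepsilon\to0$ and use the density of the weak units. This proves the decomposition. The other assertions follow, because the weak units of $H_+$ are the sums of weak units of the two summands, and a derivation of one summand extends by zero to the other.
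\end{proof}

\subsection{Cones without trace vectors}

\begin{proposition}\label{infinite}
If $H_+$ has no trace vector, then $\fg$ separates uniformly.
\end{proposition}
\begin{proof}
Let $K$ be the group generated by $\exp\fk$. For $w\in H_+$, the point of minimal norm in the closed convex hull of $Kw$ is fixed by $K$, so it is $0$. Hence
\begin{equation}\label{escape}
\inf_{k\in K}\ip{kw}{z}=0\qquad(w,z\in H_+).
\end{equation}
Suppose that $\fg$ does not separate uniformly. Then there are pairs of orthogonal unit vectors $x_n,y_n\in H_+$, for $n\ge1$, with
\begin{equation}\label{bad}
|\ip{\delta x_n}{x_n}-\ip{\delta y_n}{y_n}|\le\nm\delta/n\qquad(\delta\in\fg).
\end{equation}
Put $w_n=x_n+y_n$ and $\zeta_n=x_n-y_n$, and let $w_0$ be a weak unit. Property \eqref{bad} is preserved when an element of $K$ is applied to the pair $(x_n,y_n)$. By \eqref{escape} and induction we may thus assume that $\ip{w_m}{w_n}\le16^{-n}$ for $0\le m<n$.

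Homogeneity provides $\delta\in\fg$ with
\[
\delta\Bigl(\sum_{m\ge0}2^{-m}w_m\Bigr)=\sum_{m\ge1}2^{-m}x_m.
\]
Take the inner product with $2^n\zeta_n$. By Lemma \ref{sqrt}, the terms with index $m\ne n$ on either side are at most a constant times $2^{n-m}4^{-\max(m,n)}\le2^{-n-m}$ in modulus. So their sum tends to $0$ as $n\to\infty$. The $n$-th term on the right is $1$. By \eqref{crit}, the $n$-th term on the left is $\ip{\delta x_n}{x_n}-\ip{\delta y_n}{y_n}$, which tends to $0$ by \eqref{bad}. This is a contradiction.
\end{proof}

\subsection{Cones with a cyclic trace vector}

\begin{lemma}\label{wu}
A cyclic trace vector $\xi_0$ is a weak unit.
\end{lemma}
\begin{proof}
We first show that $I:=\{s\in\fp:s\xi_0=0\}$ is zero. Let $s\in I$. For $t\in\fp$ we have $[s,t]\in\fk$, so $st\xi_0=ts\xi_0=0$. For $t,t'\in\fp$, the element $u=[[s,t],t']\in\fp$ therefore satisfies $u\xi_0=stt'\xi_0$, and
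\[
\nm{u\xi_0}^2=\ip{tt'\xi_0}{su\xi_0}=0.
\]
Thus $[[I,\fp],\fp]\subset I$, and clearly $[\fk,I]\subset I$. It follows that the span of $I$ and $[I,\fp]$ is an ideal of $\fg$ which annihilates $\xi_0$. Its common kernel is $\fg$-invariant, hence equal to $H$. So $I=0$.

Choose $z\in\xi_0^\perp$ such that $\xi_0+z$ is a weak unit, and $\delta\in\fg$ with $\delta(\xi_0+z)=z$. Let $s$ be the self-adjoint part of $\delta$, so that $\delta\xi_0=\delta^*\xi_0=s\xi_0$. By \eqref{crit},
\[
0=\ip{\delta z}{\xi_0}=\ip{\delta^2(\xi_0+z)}{\xi_0}=\nm{s\xi_0}^2+\ip{\delta^2z}{\xi_0}.
\]
The last term is nonnegative, because $r\mapsto\ip{e^{r\delta}z}{\xi_0}$ has a minimum at $0$. Hence $s\in I$, so $\delta$ is skew-adjoint. Then $\nm z^2=\ip{\delta\xi_0}{z}+\ip{\delta z}{z}=0$.
\end{proof}

We need an averaging procedure. Let $\mathfrak b\subset\fp$ be a subspace of commuting operators. For $s\in\mathfrak b$ and $\delta\in\fg$, the derivation $\cos(\ad s)\delta$ equals $\frac12(e^{is}\delta e^{-is}+e^{-is}\delta e^{is})$ on the complexification of $H$, so its norm is at most $\nm\delta$. Let $\delta^{\mathfrak b}\in\fg$ be its weak average over $s\in\mathfrak b$ with respect to a symmetric invariant mean on the abelian group $\mathfrak b$. Then $\delta^{\mathfrak b}$ commutes with $\mathfrak b$, and $\delta\mapsto\delta^{\mathfrak b}$ preserves $\fk$ and $\fp$. If $A$ is a weakly continuous linear functional on $\fg$ with $A\circ\ad s=0$ for all $s\in\mathfrak b$, then $A(\delta^{\mathfrak b})=A(\delta)$.

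\begin{lemma}\label{flat}
Let $\xi_0$ be a trace vector and let $\fa$ be a maximal subspace of commuting operators in $\fp$. Let $P$ be the orthogonal projection onto the closed span $L$ of $(\exp\fa)\xi_0$. Then for each $\delta\in\fg$ there is $t\in\fa$ with $P\delta|_L=t|_L$.
\end{lemma}
\begin{proof}
For $s\in\fa$ define $A_s(\delta)=\ip{\delta\xi_0}{e^s\xi_0}$. This functional vanishes on $\fk$, so $A_s(\delta^*)=A_s(\delta)$. Hence
\[
A_s(\delta)=\ip{(e^s\delta e^{-s})e^s\xi_0}{\xi_0}=A_s\bigl((e^{\ad s}\delta)^*\bigr)=A_s(e^{\ad s}\delta).
\]
The function $(e^z-1)/z$ has no real zeros, so $e^{\ad s}-1$ and $\ad s$ have the same range on $\fg$. Therefore $A_s\circ\ad s=0$.

We claim that $A_s([s',\delta])=0$ for all $s'\in\fa$ and $\delta\in\fg$. If $\delta\in\fp$, this holds because $[s',\delta]\in\fk$. Let $\delta\in\fk$. The functional $A_s\circ\ad s'$ annihilates the range of $\ad s$, so we may replace $\delta$ by $\delta^{\R s}$ and assume that $\delta$ commutes with $s$. Then $\delta$ annihilates both $\xi_0$ and $e^s\xi_0$, and the claim follows.

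For $s_1,s_2,s'\in\fa$ we now obtain
\[
\ip{[s',\delta]e^{s_1}\xi_0}{e^{s_2}\xi_0}=A_{s_1+s_2}\bigl([s',e^{-\ad s_1}\delta]\bigr)=0.
\]
Consequently $P\delta|_L=P\delta^\fa|_L$. Both the self-adjoint and the skew-adjoint part of $\delta^\fa$ commute with $\fa$. The skew-adjoint part annihilates $\xi_0$, hence $L$. The self-adjoint part $t$ belongs to $\fa$ by maximality, so it preserves $L$.
\end{proof}

\begin{proposition}\label{finite}
If $H_+$ has a cyclic trace vector $\xi_0$, then it has bounded sign derivations.
\end{proposition}
\begin{proof}
Let $s\in\fp$, and choose $\fa$ as in Lemma \ref{flat} with $s\in\fa$. Let $\mathcal F$ be the linear space of real continuous functions $h$ on the spectrum $\sigma(s)$ with $h(s)\xi_0\in\fa\xi_0$.

\textbf{Step 1.} $\mathcal F$ is uniformly dense in $C(\sigma(s))$.

For $\tau>0$, the vector $\xi=(\tau+e^s)\xi_0\in L$ dominates $\tau\xi_0$, so it is a weak unit by Lemma \ref{wu}. Hence $\delta\xi=\xi_0$ for some $\delta\in\fg$. By Lemma \ref{flat} there is $t\in\fa$ with $t\xi=\xi_0$, that is, $t\xi_0=(\tau+e^s)^{-1}\xi_0$. So $\mathcal F$ contains the functions $\lambda\mapsto(\tau+e^\lambda)^{-1}$. Their span is dense, by the uniqueness theorem for the Stieltjes transform.

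\textbf{Step 2.} $h(s)\xi_0\in H_+$ for every continuous $h\ge0$.

If $h\in\mathcal F$ and $t\in\fa$ satisfies $t\xi_0=h(s)\xi_0$, then $e^{h(s)}\xi_0=e^t\xi_0\in H_+$, since $t$ commutes with $s$. By Step 1, the functions $e^h$ with $h\in\mathcal F$ are dense among the nonnegative continuous functions.

\textbf{Step 3.} $H_{\xi_0}$ is dense in $H$.

By Step 2 we have $e^s\xi_0\le\nm{e^s}\xi_0$, and $s\in\fp$ was arbitrary. So $H_{\xi_0}$ is invariant under $\exp\fp$. It is also invariant under $\exp\fk$. Its closure is thus $\fg$-invariant, and $\xi_0$ is cyclic.

\textbf{Step 4.} Let $\zeta\in H_{\xi_0}$. By homogeneity and $\fk\xi_0=0$, we have $\zeta=s\xi_0$ for some $s\in\fp$. By Step 2, the positive and negative parts of the operator $s$ give $\zeta_\pm=s_\pm\xi_0$. By Step 1 there are $h_n\in\mathcal F$ with $|h_n|\le2$ and $\lambda h_n(\lambda)\to|\lambda|$ uniformly on $\sigma(s)$. Choose $t_n\in\fa$ with $t_n\xi_0=h_n(s)\xi_0$. Then $e^{\pm t_n}\xi_0=e^{\pm h_n(s)}\xi_0\le e^2\xi_0$, so $\nm{t_n}\le2$ by Step 3 and Lemma \ref{PF}. Moreover,
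\[
t_n\zeta_\pm=s_\pm h_n(s)\xi_0\to\pm\zeta_\pm.
\]
A weak cluster point of $(t_n)$ is a sign derivation for $\zeta$ of norm at most $2$. The same conclusion follows for all $\zeta\in H$ by Step 3, the continuity of $\zeta\mapsto\zeta_\pm$ and weak compactness.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{MAIN}]
A natural cone is homogeneous by Theorem \ref{Ioc} and Lemma \ref{RN}.

Conversely, let $H_+$ be homogeneous. Choose a maximal family of mutually orthogonal closed $\fg$-invariant subspaces $H_i$, each generated by a trace vector, and let $H_\infty$ be the orthogonal complement of their sum. By Lemma \ref{summand}, $H_+$ is the Hilbert direct sum of homogeneous self-dual cones in these subspaces. The cone in $H_i$ has a cyclic trace vector, and by maximality the cone in $H_\infty$ has no trace vector. By Propositions \ref{finite} and \ref{infinite} and Theorem \ref{EQ}, each summand is facially homogeneous, so it has sign derivations of norm at most $1$. Their direct sums are sign derivations for $H_+$. Hence $H_+$ is facially homogeneous by Theorem \ref{EQ}, and Theorem \ref{Ioc} applies.
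\end{proof}

\begin{remark}
The weak unit can be dispensed with if one requires $H_\xi\subset\fg\xi$ for all $\xi\in H_+$. An arbitrary self-dual cone has this property if and only if it is facially homogeneous. Indeed, take any $x_0\in H_+$ in the proof of Lemma \ref{summand}, take $w_0=0$ in Proposition \ref{infinite}, and omit Lemma \ref{wu}. The rest of the proof is unchanged.
\end{remark}

\begin{proof}[Proof of Theorem \ref{MAIN2}]
Suppose that a part $C$ as in the theorem exists. For $a,b\in C$ we have $\ip ab=\ip a{Ta}\ge0$. So $H_+$ is contained in its dual cone $H_+^*$.

Let $a,b\in C$ and $\varepsilon>0$, and choose a positive definite automorphism $T$ with $T(a+b)=a+b+\varepsilon a$. Lemma \ref{PF}, applied to $T$ and $T^{-1}$, gives $T=1+\varepsilon s_\varepsilon$ with $0\le s_\varepsilon\le1$. If $x\in H_+$ and $y\in H_+^*$ are orthogonal, then $\ip{T^{\pm1}x}{y}\ge0$, and so $0\le\ip{s_\varepsilon x}{y}\le\varepsilon\nm x\nm y$. Take a weak cluster point as $\varepsilon\to0$, and then use the density of $C$ and weak compactness once more. We obtain for all $a,b\in H_+$ a self-adjoint operator $s$ with
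\begin{equation}\label{sab}
0\le s\le1,\qquad s(a+b)=a,\qquad\ip{sx}{y}=0\ \text{ for all orthogonal }x\in H_+,\ y\in H_+^*.
\end{equation}

We show that $H_+$ is self-dual. Let $z\in H_+^*$. By Moreau's decomposition, $z=x-y$ and $y=x'-y'$ with $x,x'\in H_+$, $y,y'\in H_+^*$, $x\perp y$ and $x'\perp y'$. Take $s$ as in \eqref{sab} with $s(x'+x)=x'$. Pairing this equation with $y$ gives $\ip{sx'}{x'}=\nm{x'}^2$. Hence $sx'=x'$ and $sx=0$, so $x\perp x'$. Now $0\le\ip z{x'}=-\nm{x'}^2$. Thus $y=-y'$ lies in $H_+^*\cap-H_+^*=\{0\}$, and $z\in H_+$.

The elements of $C$ are weak units, and $H_+$ is homogeneous by \eqref{crit} and \eqref{sab}. So Theorem \ref{MAIN} applies.

Conversely, let $H_+$ be the natural cone of a $\sigma$-finite JBW-algebra, and let $C$ be the part of $1$, which is dense. Let $a,b\in C$, put $b_\tau=(1-\tau)a+\tau b$, and choose $\lambda$ with $\pm(b-a)\le\lambda b_\tau$ for all $\tau\in[0,1]$. Fix $n$ and put $T_0=1$. Given $T_j\in\exp\fp$, Lemma \ref{RN} provides $s_j\in\fp$ with
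\[
\nm{s_j}\le\lambda\quad\text{and}\quad s_jT_j^{-1/2}b_{j/n}=T_j^{-1/2}(b-a).
\]
Put $T_{j+1}=T_j^{1/2}e^{s_j/n}T_j^{1/2}$, which lies in $\exp\fp$ by Lemma \ref{Mostow}. Then $e^{-\lambda}\le T_j\le e^\lambda$ for $j\le n$. The operator $T_{j+1}T_j^{-1}$ has norm $1+O(n^{-1})$ and maps $b_{j/n}$ to $b_{(j+1)/n}+O(n^{-2})$. Writing $R_n$ for the last operator $T_n$ of this scheme, we conclude that $R_na\to b$.

It remains to show that $(R_n)$ converges strongly. The limit is then a positive definite automorphism mapping $a$ to $b$, since the inverses converge strongly as well. Write $R_n^{-1/2}R_mR_n^{-1/2}=e^s$, where $s\in\fp$ and $\nm s\le2\lambda$, and put $v=R_n^{1/2}a$. As $m,n\to\infty$ we have $e^sv-v\to0$, hence $sv\to0$. Let $0\le z\le a$ and $z'=R_n^{1/2}z$. For each $r>0$,
\[
4r^2\nm{sz'}^2\le\nm{e^{rs}z'}^2+\nm{e^{-rs}z'}^2\le\nm{e^{rs}v}^2+\nm{e^{-rs}v}^2\le2e^\lambda\nm a^2+o(1).
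\]
Since $r$ is arbitrary, $sz'\to0$. Therefore $R_mz-R_nz=R_n^{1/2}(e^s-1)z'\to0$. These $z$ span a dense subspace, which finishes the proof.
\end{proof}

The following example shows that transitivity of the abstract group does not imply \eqref{fachom}. It is a back-and-forth construction of the kind used for transitive Banach spaces, cf.\ \cite{Lus79}. The completion argument and the pentagon cone are those of Barker and Foran \cite{BF76}.

\begin{example}\label{wild}
Call $(H,H_+)$ an \emph{extension} of $(L,L_+)$ if both cones are self-dual, $L$ is a closed subspace of $H$, and $L_+\subset H_+$. The orthogonal projection onto $L$ then maps $H_+$ into $L_+$. We use two observations.
\begin{enumerate}
\item[(i)] A set of vectors with nonnegative inner products lies in a self-dual cone. Indeed, a maximal such set equals its dual.
\item[(ii)] The closure of the union of a chain of extensions is self-dual. Indeed, a vector of the dual cone is the limit of its projections onto the members of the chain.
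\end{enumerate}
A \emph{partial automorphism} of $(H,H_+)$ is an isometric order isomorphism between two pairs of which $(H,H_+)$ is an extension. Let $f_i$ be a family of partial automorphisms, and let $Q_i$ be the projection onto the domain of $f_i$. Put $H'=H\oplus\bigoplus_i(1-Q_i)H$, and extend $f_i$ to the isometry $f_i'\colon H\to H'$ with component $f_i(Q_iz)$ in $H$ and component $(1-Q_i)z$ in the $i$-th new summand. Since $f_i(Q_iH_+)\subset H_+$, all inner products within $H_+\cup\bigcup_if_i'(H_+)$ are nonnegative. By (i) this set lies in a self-dual cone of $H'$. Repeating the construction with the inverses, we get an extension of $H$ in which each $f_i$ extends to a partial automorphism whose domain and range contain $H$.

Start with any self-dual cone $L_+$ and iterate this procedure, using (ii) at limit stages. Before each round, add to the family the maps $\R x\to\R y$, $x\mapsto y$, for all unit vectors $x,y$ of the current cone. After $\omega_1$ rounds all members of the family have become orthogonal automorphisms, and every vector has appeared at a countable stage. So we obtain an extension $H_+$ such that $\Aut(H_+)$ is transitive on $H_+\setminus\{0\}$. If $L$ is separable, use only a countable dense set of pairs $x,y$ in each round, and stop after $\omega$ rounds. Then $H$ is separable and every nonzero orbit is dense in $H_+$.

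Now let $L_+\subset\R^3$ be the self-dual cone over a regular pentagon. Its derivations fix the five extreme rays, so they are scalars. If $H_+$ were facially homogeneous, then by Lemma \ref{RN} every vector of $L$ would have the form $s\xi$ with $s\in\fp$, for a fixed interior point $\xi$ of $L_+$. The compression of $s$ to $L$ is a derivation of $L_+$ by \eqref{crit}. This would give $L=\R\xi$, which is false.

The first of these cones is nonseparable, and for the second we only obtain dense orbits. We do not know whether, for separable $H$, transitivity of the abstract group on every part implies \eqref{hom}.
\end{example}

We end with the application to W*-algebras over $\K\in\{\R,\C\}$. A \emph{matrix-ordered Hilbert space with self-dual cones} is a Hilbert space $H$ over $\K$ with an isometric involution, together with self-dual cones $M_n(H)_+$ in the real Hilbert spaces $M_n(H)_{sa}$, such that
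\[
a^*\cdot M_m(H)_+\cdot a\subset M_n(H)_+\qquad(a\in M_{mn}(\K)).
\]
It is a \emph{standard form} of a W*-algebra $A$ if $A$ is embedded in $H$ as a dense $*$-subspace in such a way that, for some faithful normal positive functional $\varphi$, each $M_n(H)_+$ is the natural cone of $M_n(A)_{sa}$ for $\varphi\otimes\Tr$. We use the following result \cite[Thm.\ 1.2(2)]{Tie26}. If $E$ is a real (resp.\ complex) unital operator system such that each order unit space $M_n(E)_{sa}$ has a compatible JB-algebra structure, then $E$ is unitally completely order isomorphic to a real (resp.\ complex) C*-algebra.

\begin{proof}[Proof of Theorem \ref{MAIN3}]
Necessity follows from Theorem \ref{MAIN}. Suppose that all $M_n(H)_+$ are homogeneous, and let $\xi$ be a weak unit of $H_+$. Then $\xi_n=\xi\otimes I_n$ is a weak unit of $M_n(H)_+$. Indeed, a positive matrix orthogonal to $\xi_n$ has zero diagonal, so the average of its conjugates by diagonal sign matrices vanishes, and hence the matrix is zero. Let $V_n$ be the order unit space generated by $\xi_n$ in $M_n(H)_{sa}$. By Theorems \ref{MAIN} and \ref{Ioc}, $V_n$ is a JBW-algebra with natural cone $M_n(H)_+$.

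Let $E_{ij}$ denote the matrix units and put
\[
E=\{x\in H:x\otimes E_{12}+x^*\otimes E_{21}\in V_2\}.
\]
For $a\in M_{mn}(\K)$ we have $a^*\cdot\xi_m\cdot a\le\nm a^2\xi_n$, so $a^*\cdot V_m\cdot a\subset V_n$. By polarization, $a^*\cdot x\cdot b+b^*\cdot x\cdot a\in V_n$ for all $x\in V_m$ and $a,b\in M_{mn}(\K)$. Taking for $a$ and $b$ multiples of matrix units, we see that $E$ is a $*$-subspace of $H$ and that $V_n=M_n(E)_{sa}$. Thus $E$ is an operator system with unit $\xi$. By the result just quoted, it is unitally completely order isomorphic to a C*-algebra $A$.

The unit ball of $A$ is $\{x\in H:\pm(x\otimes E_{12}+x^*\otimes E_{21})\le\xi_2\}$, which is weakly compact in $H$. So $A$ is a dual Banach space by the Dixmier--Ng theorem, and $\varphi=\ip\cdot\xi$ is weak*-continuous. Hence $A$ is a W*-algebra (see \cite{IR96} for the real case) with faithful normal positive functional $\varphi$. Since $V_2$ is dense in $M_2(H)_{sa}$, the subspace $E$ is dense in $H$. Finally, $\ip\cdot{\xi_n}=\varphi\otimes\Tr$, so $M_n(H)_+$ is the natural cone of $V_n=M_n(A)_{sa}$ for this functional.
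\end{proof}

\end{document}
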